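\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathcal F}}
\def\reals{{\mathbb R}}
\def\EE{{\mathbf E}}
\def\etal{\textit{et~al.}}

\title{Optimal Online Hitting Sets for Weighted Octants,\\ with an Application to Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $O(\log n)$-competitive algorithm for the online hitting set problem
on $n$ arbitrarily weighted points in $\reals^3$, where each arriving range is a union of
a constant number of octants. The algorithm runs in polynomial time, and its competitive
ratio is optimal up to a constant factor.

It follows that the randomized competitive ratio of online weighted connectivity
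augmentation on $n$ vertices is $\Theta(\log n)$. The best previous upper bound was
$O(\log n\log\log n)$, due to Hathcock~\etal~\cite{HSUZ}. We also obtain the ratio $O(\log n)$ for
hitting three-sided rectangles, squares, homothets of a fixed polygon, and unit cubes
with weighted points.

The rounding step is based on the classification into heavy and light objects that
Ezra~\cite{Ezra} used for relative approximations. The new ingredient is a fractional
algorithm under which the heavy objects remain few over the entire sequence of ranges.
\end{abstract}

\section{Introduction}

In the \emph{online hitting set problem} of Alon~\etal~\cite{AAABN}, a set $X$ of $n$
elements with positive weights $w_p$ is known in advance, and nonempty subsets of $X$,
called \emph{ranges}, arrive one at a time. After each arrival the algorithm must own an
element of the new range, and purchases are final. A randomized algorithm is
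\emph{$\rho$-competitive} if, on every fixed sequence of ranges, the expected weight that
it buys is at most $\rho$ times the minimum weight of a hitting set. We study the case
$X\subset\reals^3$, where each range is given as a union of at most $c$ \emph{octants}, that
is, sets of the form $\{p \mid p_1\le b_1,\ p_2\le b_2,\ p_3\le b_3\}$.

Our main motivation is \emph{online weighted connectivity augmentation}. Its input is a
$k$-edge-connected multigraph $G$ on $n$ vertices, $k\ge1$, and a set of additional edges
with costs, called \emph{links}. Pairs of vertices arrive online. For each pair we must
buy links so that it is joined by $k+1$ edge-disjoint paths. The links that cross a
minimum cut of $G$ can be described by two octants, which reduces this problem to ours.

\paragraph{Previous results.}
The algorithm of~\cite{AAABN} is $O(\log n\log m)$-competitive when there are $m$ possible
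ranges. For constant $c$ this gives $O(\log^2 n)$ for the problems above, whereas the known lower bound is
$\Omega(\log n)$~\cite{ES,GKR}.

For unit weights this gap has been closed in many geometric cases. Even and
Smorodinsky~\cite{ES} obtained the ratio $O(\log n)$ for intervals, halfplanes and unit
disks. De~\etal~\cite{DST} obtained logarithmic ratios for bottomless rectangles and for
squares. Disks of arbitrary radii were settled by Bhore~\etal~\cite{BGK}, who study the
problem in terms of shallow-cell complexity; see also Zhou~\etal~\cite{ZCZ}.

With weights, Naor~\etal~\cite{NUW} achieved the ratio $O(\log n)$ for connectivity
augmentation when $G$ is a tree. For general $k$, Hathcock~\etal~\cite{HSUZ} recently
reduced the problem to a hitting set problem for rectangles. They obtained $O(\log n)$ for
unit costs and $O(\log n\log\log n)$ for arbitrary costs. Their weighted algorithm
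maintains an $O(\log n)$-competitive fractional solution and rounds it by the
\emph{quasi-uniform sampling} method of Varadarajan~\cite{Var10} and
Chan~\etal~\cite{CGKS}.

Offline, this method loses only a constant factor for these ranges. Online, time acts as an
additional coordinate. For instance, if the fractional solution visits a planar point set
from top to bottom, then the visited part of a bottomless rectangle is an arbitrary
rectangle, and nets for rectangles do require an extra $\log\log$ factor~\cite{PT}.

\paragraph{Our results.}
We show that unions of $c$ octants admit a randomized $O(c\log n)$-competitive algorithm
for arbitrary weights (Theorem~\ref{thm:main}). This determines the randomized competitive ratio of
weighted connectivity augmentation (Corollary~\ref{cor:cap}) and has several geometric
consequences (Corollary~\ref{cor:geom}).

We follow the plan of Ezra's construction of relative approximations~\cite{Ezra}, which
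in turn develops an idea of Varadarajan~\cite{Var09}. One first replaces the input by an
auxiliary set $\F$ of objects. In each of logarithmically many layers, an object is heavy if it
interacts with too much of the range space. Heavy objects are few, so they can be paid for
outright. Each light object depends only on a small neighborhood, so a failure probability
that is doubly exponentially small in the layer index outweighs the number of relevant
events, regardless of $n$. In~\cite{Ezra} this locality is exploited through the Local
Lemma. We cannot resample, and instead repair each failure in the next layer, in the
spirit of~\cite{CGKS,Var10}.

The difficulty is to keep the heavy objects few while $\F$ grows. For this we add two rules
to the multiplicative updates of~\cite{AAABN}. Each new object slightly increases the
fractional values of the points near it. Each time the object acquires a neighbor, part of
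this increase is taken back. No point ever loses more than it has gained, so the usual
competitive analysis is unaffected. On the other hand, the cost of the fractional solution
cannot become negative, and this bounds the total number of neighbors.

\section{The Construction for Unions of Octants}

\subsection{Preliminaries}

We assume $n\ge2$ and take logarithms in base $2$. For a function $f$ and a set $S$ we write
$f(S)=\sum_{p\in S}f_p$, and we identify a region with the set of input points in it.

\paragraph{Normalizing the weights.}
A \emph{fractional hitting set} is a vector $y\ge0$ with $y(\tau)\ge1$ for every range
$\tau$ seen so far; its cost is $\sum_p w_py_p$. After each arrival, let $\beta$ be the
minimum such cost, rounded up to a power of two. A \emph{phase} is a maximal run of
arrivals with the same $\beta$. We restart the algorithm in every phase. The values
$\beta$ of all phases sum to at most four times the optimum, so it suffices to spend
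$O(c\beta\log n)$ in expectation in each phase.

At the start of a phase we buy all points of weight at most $\beta/n$, and ignore the
ranges that contain one of them. We remove these points, as well as those of weight more
than $2\beta$. If $y$ is an optimal fractional hitting set at the end of the phase, the
latter points have total $y$-value at most $1/2$. Hence the restriction $x^*$ of $2y$ to
the remaining points is feasible for the remaining ranges. After scaling the weights so
that $\beta=n$, we have $|X|\le n$ and
\begin{equation}
  \label{eq:norm}
  1\le w_p\le 2n,\qquad \sum_p w_px^*_p\le 2n,\qquad
  x^*(\tau)\ge1 \ \mbox{ for every range $\tau$ of the phase.}
\end{equation}
The vector $x^*$ is used only in the analysis. From now on we consider a single phase. Put
$$
M:=10cn\log(8n),\qquad I:=\lceil\log(100cn^2)\rceil,\qquad N:=4^I,\qquad J:=I+9 .
$$
Then $I\ge9$ and $M\le2^I$. Our goal is an expected cost of $O(M)$.

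\paragraph{Columns.}
For $a\in X$ and $s\in\{1,2,3\}$, define the \emph{column} of $a$ in direction $s$, and
its \emph{prefix} up to a point $q\in C_s(a)$, by
$$
C_s(a):=\{p\in X\mid p_r\le a_r \mbox{ for both } r\ne s\},\qquad
C_s(a,q):=\{p\in C_s(a)\mid p_s\le q_s\}.
$$
An octant that contains $a$ and $q$ contains $C_s(a,q)$. Of any two points, one is at least
as large as the other in two coordinates, and so has the other in one of its columns.
This is the observation behind Schnyder's orientation of planar graphs~\cite{Sch}.

\subsection{The Construction}

The first stage of the algorithm is deterministic. It processes every range of the phase,
whether or not the random purchases have already hit it. It maintains a value $x_p>0$ for
each $p\in X$, initially $1/(2n)$. Values may go up or down, and $\bar x_p$ denotes the
largest value that $x_p$ has had so far.

The set $\F$ of \emph{objects} consists of $\lfloor N\bar x_p\rfloor$ distinct copies of
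each point $p$. An object has the position and the weight of its point, and buying it means
buying that point. Objects are never deleted, and they receive serial numbers in order of
creation.

An \emph{account} is a triple $\alpha=(a,s,j)$ with $a\in\F$, $s\in\{1,2,3\}$, and an integer
$10\le j\le J$, called its \emph{level}. Its \emph{zone} and its \emph{rate} at a point $p$ are
$$
Z_\alpha:=\{q\in C_s(a)\mid \bar x(C_s(a,q))\le2^j\},\qquad
z_\alpha(p):=\frac{w_a}{4^jNw_p}\le1 .
$$
The zone is a (possibly empty) prefix of the column. It can only shrink with time, and it
always satisfies $x(Z_\alpha)\le\bar x(Z_\alpha)\le2^j$. Each account also has a
\emph{list} $L_\alpha\subseteq\F$. When $a$ is created, its accounts are unopened and their
lists are empty.

When a range $\tau$ arrives, we apply the following rules in any fixed order, updating $\bar x$,
$\F$ and the zones after every step, until no rule applies.
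\begin{description}
\item[Raise.] If each of the octants $O$ forming $\tau$ has $x(O)<2$, multiply $x_p$ by
$1+1/w_p$ for every $p\in\tau$.
\item[Open.] If an account $\alpha$ is unopened, open it, and multiply $x_p$ by
$1+z_\alpha(p)$ for every $p\in Z_\alpha$.
\item[Record.] Suppose that $\alpha=(a,s,j)$ is open, an object $v\notin L_\alpha$ lies in
$Z_\alpha$, and the set $B:=\{p\in Z_\alpha\mid p_s\ge v_s\}$ has $x(B)\ge2^{-j}$. Add $v$
to $L_\alpha$, and multiply $x_p$ by $1-z_\alpha(p)/(2^{j+1}N)$ for every $p\in B$.
\end{description}

\begin{proposition}
  \label{prop:frac}
  The number of steps in a phase is polynomial in $n$ and $c$. At all times,
  $\bar x(X)\le M$ and $w(\F)\le NM$, and for every level $j$,
  \begin{equation}
    \label{eq:lists}
    \sum_{a\in\F}\sum_{s=1}^3 w_a\,|L_{(a,s,j)}|\le 2\cdot16^jN^2M .
  \end{equation}
\end{proposition}
\begin{proof}
Consider any finite initial part of the execution. We first claim that, for every account
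$\alpha=(a,s,j)$ and point $p$, the factors that $\alpha$ has applied to $x_p$ have product
at least $1$. This is clear if no Record step of $\alpha$ has changed $x_p$. Otherwise,
consider the last one that did. Just before it we had $p\in Z_\alpha$. Since zones only
shrink, $p$ received the factor $1+z$, where $z=z_\alpha(p)$, when $\alpha$ was opened.
The Record steps of $\alpha$ that changed $x_p$ recorded distinct objects, all lying in
$C_s(a,p)$. Just before the last step this prefix was contained in $Z_\alpha$, and so held at
most $2^jN$ objects. Thus the product is at least
$$
(1+z)\left(1-\frac{z}{2^{j+1}N}\right)^{2^jN}\ge(1+z)(1-z/2)\ge1 .
$$

Let $T$ be the number of Raise steps, and let $T_p$ count those that changed $x_p$. Just
before the last of these $T_p$ steps, the claim and the inequality $1+1/w_p\ge2^{1/w_p}$ give
$$
\frac1{2n}\,2^{(T_p-1)/w_p}\le x_p<2 .
$$
Hence $T_p\le w_p\log(8n)$. By~(\ref{eq:norm}), $T\le\sum_px^*_pT_p\le2n\log(8n)$.

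We next follow the potential $\Phi:=\sum_pw_px_p$, which is initially at most $n$. A Raise
step increases it by $x(\tau)<2c$. Opening $\alpha=(a,s,j)$ increases it by
$w_ax(Z_\alpha)/(4^jN)\le2^{-j}w_a/N$, so all the accounts of $a$ together contribute less
than $w_a/(2N)$. A Record step of $\alpha$ decreases it by
\begin{equation}
  \label{eq:refund}
  \frac{w_a\,x(B)}{2\cdot8^jN^2}\ \ge\ \frac{w_a}{2\cdot16^jN^2} .
\end{equation}
Let $\Lambda$ be the initial value of $\Phi$ plus the sum of all its increases. No step
raises one value while lowering another, so $w(\F)/N\le\sum_pw_p\bar x_p\le\Lambda$.
It follows that $\Lambda\le n+2cT+\Lambda/2$, and so $\Lambda\le2n+4cT\le M$. As $w_p\ge1$,
this proves the bounds on $\bar x(X)$ and $w(\F)$. Since $\Phi\ge0$, the
decreases~(\ref{eq:refund}) sum to at most $\Lambda$, which proves~(\ref{eq:lists}).

Finally, $|\F|\le NM$, and there are at most $3J|\F|$ Open steps and $3J|\F|^2$ Record steps.
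\end{proof}

\paragraph{Layers.}
When the rules stop, one of the octants of $\tau$ has value at least $2$; denote it by
$O(\tau)$. We select in it $I$ sets of objects, its \emph{layers}, in order of decreasing weight.
Any two objects from consecutive layers will be related through a list.

\begin{lemma}
  \label{lem:layers}
  When the rules stop, one can compute in polynomial time sets
  $A_1(\tau),\ldots,A_I(\tau)$ of existing objects lying in $O(\tau)$, with the following properties.
  \begin{enumerate}
  \item[(i)] $|A_i(\tau)|\ge2^{-i-8}N$, and $A_i(\tau)$ consists of all existing objects $u$ for which
  $(u_1,u_2,u_3,w_u)$ lies in some axis-parallel box in $\reals^4$.
  \item[(ii)] If $i\ge2$, $u\in A_i(\tau)$ and $u'\in A_{i-1}(\tau)$, then $w_u\le w_{u'}$.
  \item[(iii)] Any such $u,u'$ can be named $a,v$, in one of the two orders, so that the
  following holds for some account $\alpha=(a,s,j)$ with $j\ge i+9$ and some $q\in C_s(a)$.
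  The set $K$ of existing objects in $C_s(a,q)$ lies in $O(\tau)$, and
  $$
  v\in K\subseteq L_\alpha,\qquad |K|\le2^jN,\qquad |K|\ge2^{j-2}N \ \mbox{ if $j>i+9$.}
  $$
  \end{enumerate}
\end{lemma}
The proof, by repeated halving, is given in Appendix~\ref{app:layers}.

\paragraph{The purchases.}
When an object is created, it is \emph{$i$-marked} with probability $\pi_i:=4^i/N$, for
each $i=0,\ldots,I$. All these choices are independent. We serve $\tau$ as follows. If
$O(\tau)$ contains an existing $0$-marked object, we buy one. Otherwise we call $\tau$
\emph{exposed}. We then take the smallest $i\ge1$ for which $A_i(\tau)$ contains an
$i$-marked object, and buy one such object \emph{in layer $i$}. This index exists, because
$\pi_I=1$ and $A_I(\tau)\ne\emptyset$. Of course, no object is paid for twice.

The objects, the lists, the octants $O(\tau)$ and the layers depend only on the input
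sequence. For the rest of this section, $\F$ is the set of objects at the end of the phase.

\paragraph{Heavy and light objects.}
For $u\in\F$ and $2\le i\le I$, define the \emph{neighborhood}
$$
\Gamma_i(u):=\bigcup\,\{A_{i-1}(\tau)\mid \mbox{$\tau$ is exposed and $u\in A_i(\tau)$}\}.
$$
It depends on the $0$-marks and on no other random choice.

\begin{lemma}
  \label{lem:degree}
  For $2\le i\le I$ we have $\EE\bigl[\sum_{u\in\F}w_u|\Gamma_i(u)|\bigr]=O(16^iN^2M)$.
\end{lemma}
We prove the lemma in Appendix~\ref{app:degree}. The main term comes from the lists of
level $i+9$. A list of a higher level is relevant only if a long prefix of it has no
$0$-marked object, which is very unlikely.

Call $u$ \emph{heavy in layer $i$} if $|\Gamma_i(u)|>128^iN$, and \emph{light in layer $i$}
otherwise. By Lemma~\ref{lem:degree}, the set $H_i$ of objects that are heavy in layer $i$
satisfies
\begin{equation}
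  \label{eq:heavy}
  \EE[w(H_i)]=O(8^{-i}NM).
\end{equation}
We can therefore afford every $i$-marked object of $H_i$. The classification depends on
future ranges, but the algorithm never needs to know it.

\subsubsection{The Cost of the Light Objects}

Say that $u$ is \emph{liable in layer $i$}, for $i\ge2$, if there is an exposed range
$\tau$ such that $u\in A_i(\tau)$ and $A_{i-1}(\tau)$ contains no $(i-1)$-marked object. An
object bought in layer $i$ is both $i$-marked and liable in layer $i$.

\begin{proposition}
  \label{prop:light}
  Fix the $0$-marks, and let $u$ be light in layer $i\ge2$. Then $u$ is liable in layer $i$
  with probability at most $\rho_i:=2^{80i+120}\exp(-2^{i-10})$.
\end{proposition}
\begin{proof}
Put $\Gamma:=\Gamma_i(u)$ and $m:=2^{-i-7}N$, so that $|\Gamma|/m\le2^{8i+7}$. Sort $\Gamma$
in five ways, breaking ties arbitrarily: by each of the three coordinates, by weight, and by
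serial number. Cut each order into consecutive \emph{slabs} of $\lceil m/20\rceil$ objects,
the last one possibly smaller. Each order has at most $20|\Gamma|/m+1\le2^{8i+12}$ slabs.
A \emph{canonical set} is an intersection of five runs of consecutive slabs, one from each
order. There are at most $(2^{8i+12})^{10}$ canonical sets.

Let $\tau$ be exposed, with $u\in A_i(\tau)$. Then $A_{i-1}(\tau)\subseteq\Gamma$. By
Lemma~\ref{lem:layers}(i), this set has at least $m$ objects and is the intersection of five
intervals, one in each order. (The fifth consists of the objects that existed when
$\tau$ was served.) Shrinking these intervals to runs of whole slabs loses fewer than $m/20$
objects at each of their ten ends. Hence $A_{i-1}(\tau)$ contains a canonical set of size
at least $m/2$. A fixed set of this size has no $(i-1)$-marked object with probability at
most $\exp(-\pi_{i-1}m/2)=\exp(-2^{i-10})$. A union bound over the canonical sets completes
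the proof.
\end{proof}

\subsection{Deriving the Competitive Ratio}

The $0$-marked and the $1$-marked objects have expected total weight at most
$(\pi_0+\pi_1)w(\F)\le5M$. Consider a layer $i\ge2$. Heaviness and liability in this layer
are determined by the $0$-marks and the $(i-1)$-marks, so they are independent of the
$i$-marks. By~(\ref{eq:heavy}) and Proposition~\ref{prop:light}, the expected weight bought
in layer $i$ is at most
$$
\pi_i\bigl(\EE[w(H_i)]+\rho_i\,w(\F)\bigr)=O(2^{-i}+4^i\rho_i)\cdot M .
$$
The series $\sum_i(2^{-i}+4^i\rho_i)$ converges, and its terms do not depend on $n$ or $c$.
Thus the expected cost of the phase is $O(M)$, which is $O(c\beta\log n)$ in the original
units, as required.

\paragraph{Running time.}
Computing $\beta$ requires one linear program per arrival. By
Proposition~\ref{prop:frac}, a phase has polynomially many objects and steps. For rational
weights every step multiplies by rational numbers of polynomial length, so all values can
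be stored exactly. Summing the cost over the phases, we obtain:

\begin{theorem}
  \label{thm:main}
  Let $X$ be a set of $n\ge2$ points in $\reals^3$ with arbitrary positive weights. There is a
  randomized online algorithm for hitting ranges that are unions of at most $c$ octants,
  whose expected cost is $O(c\log n)$ times that of an optimal fractional hitting set.
  It takes polynomial time per range.
\end{theorem}

\paragraph{Applications.}
Appendix~\ref{app:applications} contains the reductions that yield the next two
corollaries. It also recalls the lower bound showing that Theorem~\ref{thm:main} is tight for
every constant $c$.

\begin{corollary}
  \label{cor:cap}
  Online weighted connectivity augmentation on $n$ vertices has a randomized polynomial-time
  $O(\log n)$-competitive algorithm, with a constant independent of $k$. For every $k\ge1$, every
  randomized online algorithm has ratio $\Omega(\log n)$.
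\end{corollary}

\begin{corollary}
  \label{cor:geom}
  Online hitting set on $n$ weighted points has a randomized polynomial-time
  $O(\log n)$-competitive algorithm when the ranges are
  (i) three-sided axis-parallel rectangles, in all four orientations,
  (ii) positive homothets of a fixed polygon, such as axis-parallel squares, or
  (iii) axis-parallel unit cubes in $\reals^3$.
  The same holds for covering points that arrive online by $n$ given weighted octants,
  positive homothets of a triangle, or axis-parallel unit cubes.
\end{corollary}

\section{Concluding Remarks}

We have not determined the ratio for weighted disks, or for general range spaces of linear
shallow-cell complexity. Our accounts rely on the fact that every pair of points is
assigned in advance to a linearly ordered column of one of them. For disks we know of no
such assignment, and it may have to change as the fractional solution evolves.

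The first stage of the algorithm is deterministic, but the marks are random. It is natural
to ask whether the ratio $O(\log n)$ can be achieved deterministically, as it can for
trees~\cite{NUW}. Finally, the constant hidden in Theorem~\ref{thm:main} is very large, and
we have made no attempt to reduce it.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:layers}}
\label{app:layers}

Write $O=O(\tau)$. Since $\sum_{p\in O}\lfloor Nx_p\rfloor\ge2N-n\ge N$ and $\bar x\ge x$, we
can choose $N$ objects in $O$, using at most $Nx_p$ copies of each point $p$. Sort them by
increasing weight. For $i=1,\ldots,I$, let $V_i$ consist of those whose rank is in
$(2^{-i}N,\,2^{-i+1}N]$.

We use an elementary case of the same-type argument of~\cite{BV}. Given two sets of
even size and a coordinate, compare their medians in this coordinate. Keep the lower half
of the set with the smaller median and the upper half of the other. Then one of the
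resulting sets \emph{dominates} the other in this coordinate: each of its members is at least as
large as each member of the other.

For $i=2,\ldots,I$ in turn, perform the following \emph{round}. Apply this halving to
$V_{i-1}$ and $V_i$ in each of the three coordinates. One of the two sets, call it $U$, now
dominates the other, $V$, in two coordinates. Let $s$ be the third coordinate. Keep only the
lower half of $V$ in coordinate $s$, and let $W\subseteq O$ be the set of points underlying
the discarded upper half.

Each $V_i$ takes part in at most two rounds, so it is halved at most eight times. Its size
is always a power of two, and is at least $2^{-i-8}N\ge1$. The half discarded at the end of
round $i$ also has at least $2^{-i-8}N$ objects. By the choice of the $N$ objects,
\begin{equation}
  \label{eq:witness}
  x(W)\ge2^{-i-8}.
\end{equation}
After the last round, take the smallest box in $\reals^4$ that contains the positions and
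weights of $V_i$, and let $A_i(\tau)$ be the set of existing objects in this box. These objects
lie in $O$, because $V_i$ does and $O$ is an octant. Domination in a coordinate or in weight
passes to bounding boxes. This proves (i) and (ii).

For (iii), consider round $i$. Of the two given objects, let $a$ be the one from the layer
that arises from $U$, and $v$ the one from the layer that arises from $V$. Later rounds only shrink
the sets. Therefore $v$ and all of $W$ lie in $C_s(a)$, and $v_s\le p_s$ for every $p\in W$.

Write $Z_j$ for the zone of $(a,s,j)$. These zones increase with $j$, and $Z_J=C_s(a)$ because
$\bar x(X)\le M\le2^J$. Partition $W$ into the sets
$$
W_{i+9}:=W\cap Z_{i+9},\qquad W_j:=W\cap(Z_j\setminus Z_{j-1})\quad (i+9<j\le J).
$$
As $\sum_{j\ge i+9}2^{-j}=2^{-i-8}$, by~(\ref{eq:witness}) some $j$ has $x(W_j)\ge2^{-j}$.
Put $\alpha:=(a,s,j)$, let $q$ be a point of $W_j$ with the smallest coordinate $s$, and
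let $K$ be the set of existing objects in $C_s(a,q)$.

We have $v\in K$, and $K$ lies in $O$ because $a$ and $q$ do. Since $q\in Z_j$, every
$v'\in K$ lies in $Z_j$, and $|K|\le2^jN$. The set $\{p\in Z_j\mid p_s\ge v'_s\}$ contains
$W_j$, so its value is at least $2^{-j}$. Neither Open nor Record applies, and hence
$v'\in L_\alpha$. Finally, if $j>i+9$ then $q\notin Z_{j-1}$, which gives
$|K|\ge2^{j-1}N-n\ge2^{j-2}N$. \qed

\subsection{Proof of Lemma~\ref{lem:degree}}
\label{app:degree}

Fix an account $\alpha=(a,s,j)$, let $L_\alpha$ be its list at the end of the phase, and put
$m:=2^{j-3}N$. Call a set $K\subseteq L_\alpha$ a \emph{long prefix} if $2m\le|K|\le8m$ and
$K$ is the set of all objects in some $C_s(a,q)$ that exist at some moment. Let $L'_\alpha$ be
the union of the long prefixes that contain no $0$-marked object. We claim that
\begin{equation}
  \label{eq:long}
  \EE|L'_\alpha|\le18\,|L_\alpha|\exp(-2^{j-3}).
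\end{equation}

We may assume that $|L_\alpha|\ge2m$. Cut $L_\alpha$, in order of serial number, into at most
$2|L_\alpha|/m$ blocks of $m$ objects, the last one possibly smaller. Assign each long
prefix to the block that contains its youngest object. Fix a block to which some long prefix
is assigned, and let $P$ be the union of the earlier blocks, sorted by coordinate $s$.

Suppose that $K$ is assigned to this block. All objects of $P$ lie in $C_s(a)$ and exist at the
moment defining $K$. Thus $K\cap P$ is an initial segment of $P$, and its length is between
$m$ and $8m$. Consequently, all long prefixes assigned to the block lie in one fixed set of
at most $9m$ objects, and all of them contain the first $m$ objects of $P$. The probability
that none of these $m$ objects is $0$-marked is at most $\exp(-m/N)$. Summing over the blocks
proves~(\ref{eq:long}).

Now let $u'\in\Gamma_i(u)$, so that $u\in A_i(\tau)$ and $u'\in A_{i-1}(\tau)$ for an exposed
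range $\tau$. Take $v$, $\alpha=(a,s,j)$ and $K$ from Lemma~\ref{lem:layers}(iii), and charge
the pair $(u,u')$ to the entry $v$ of $L_\alpha$. An entry is charged by at most two ordered
pairs, and $w_u\le w_a$ by Lemma~\ref{lem:layers}(ii). If $j>i+9$, then $K$ is a long prefix.
It consists of objects that were present in $O(\tau)$ when $\tau$ was served, so none of them
is $0$-marked, and $v\in L'_\alpha$. Hence
$$
\sum_{u}w_u|\Gamma_i(u)|\le
2\sum_{a,s}w_a|L_{(a,s,i+9)}|+2\sum_{j>i+9}\sum_{a,s}w_a|L'_{(a,s,j)}| .
$$
By~(\ref{eq:lists}) and~(\ref{eq:long}), the expectation of the right-hand side is at most
$$
4N^2M\Bigl(16^{i+9}+18\sum_{j\ge10}16^j\exp(-2^{j-3})\Bigr)=O(16^iN^2M),
$$
which proves the lemma. \qed

\subsection{Applications}
\label{app:applications}

\paragraph{Several systems of octants.}
Suppose that each of $n$ weighted elements has at most $c'$ \emph{representatives},
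distributed among finite point sets $X_1,X_2,\ldots$ in $\reals^3$. Suppose also that every range
consists of the elements that have a representative in one of at most $c$ sets
$X_\ell\cap O$, with $O$ an octant. By a positive homothety, move $X_\ell$ into the cube
$(\ell,-\ell,0)+[0,1/2]^3$. An octant that meets $X_\ell$ can be replaced by one with the same
intersection with $X_\ell$ and with its apex in this cube. The new octant misses all the other
cubes. Give each representative the weight of its element. This multiplies the optimum by at
most $c'$, so Theorem~\ref{thm:main} yields the ratio $O(cc'\log(c'n))$.

\paragraph{Connectivity augmentation.}
The passage to rectangles is due to~\cite{HSUZ}; we give a short version. Assume that $G$ has
a cut of size $k$, since otherwise no link is needed. By the theorem of Dinits, Karzanov and
Lomonosov~\cite{DKL}, one can compute in polynomial time a \emph{cactus} (a connected multigraph
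in which every edge lies on exactly one cycle) and a map from the vertices of $G$ to its
nodes, such that the minimum cuts of $G$ are exactly the preimages of the two-edge cuts of
the cactus.

The two edges of such a cut split an Euler tour of the cactus into two arcs, one
on each side of the cut. Number the vertices of $G$ from $1$ to $n$, in the order in which the tour first
visits their images. Then every minimum cut of $G$ has a side that is an interval $[l,r]$.
A link $\{u,v\}$ with $u<v$ crosses this cut if and only if, coordinatewise,
$$
(-u,\,u,\,-v)\le(-l,\,r,\,-r-1)\qquad\mbox{or}\qquad(u,\,-v,\,v)\le(l-1,\,-l,\,r).
$$
The left-hand sides give two representatives of the link, in two separate systems.
Keeping only the cheapest of any parallel links, we have at most $n^2$ representatives.

By Menger's theorem, a pair of vertices is joined by $k+1$ edge-disjoint paths exactly
when every cut of size $k$ in $G$ that separates it is crossed by a purchased link. When a pair
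arrives, we present these at most $n^2$ cuts as ranges. The preceding paragraph on systems of octants, with
$c=c'=2$, gives the upper bound of Corollary~\ref{cor:cap}.

\paragraph{The lower bound.}
This argument is standard; see~\cite{ES,GKR}. Take a complete binary tree of height $h$, and
replace every edge by $k$ parallel edges. Offer a link of unit cost from the root to each leaf.
Choose a uniformly random root-to-leaf path $v_0,\ldots,v_h$, and present the pairs $(v_0,v_t)$
for $t=1,\ldots,h$. Pair $t$ is served if and only if we own a link to a leaf below $v_t$. Hence the
optimum is $1$. A link bought at step $t$ serves pair $t'\ge t$ with conditional probability at
most $2^{t-t'}$, so it serves at most two of these pairs in expectation. Every online algorithm
therefore buys at least $h/2$ links in expectation. This completes the proof of
Corollary~\ref{cor:cap}.

If the $\ell$th leaf is represented by the point $(\ell,-\ell,0)$, then the leaves below any
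node are cut out by a single octant. The same lower bound thus applies to Theorem~\ref{thm:main}.

\paragraph{Rectangles, homothets and cubes.}
The map $(p_1,p_2)\mapsto(-p_1,p_1,p_2)$ turns bottomless rectangles into octants. Using one
system for each of the four orientations gives part (i) of Corollary~\ref{cor:geom}.

Let a triangle have outer edge normals $\nu_1,\nu_2,\nu_3$, and put
$f(p):=(\langle p,\nu_1\rangle,\langle p,\nu_2\rangle,\langle p,\nu_3\rangle)$. Each positive
homothet of the triangle has the form $\{p\mid f(p)\le b\}$. For part (ii), triangulate the
polygon and use one system for each triangle.

For part (iii), partition $\reals^3$ into half-open unit grid cells. A unit cube meets at most
eight cells. Within each of them it coincides with an octant, after reversing some of the coordinate axes.
We use one system for each nonempty cell and each of the eight choices of axes to reverse, so that $c=c'=8$.

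Finally, $p\le b$ is equivalent to $-b\le-p$, and $f(p)\le b$ to $-b\le-f(p)$. Covering by
octants or by homothets of a triangle is therefore a hitting set problem for octants. Covering
by unit cubes is a hitting set problem for unit cubes, on the set of their centers. This
completes the proof of Corollary~\ref{cor:geom}.

\end{document}
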